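\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thr]{Remark}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Dim}{Dim}

\title{Time evolution of singularity and dimension for distributions of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_t$ be the distribution at time $t$ of a L\'evy process in $\Rd$.
It has been known since the 1960s that $\mu_t$ may pass from singular to
absolutely continuous as $t$ grows. We determine all the ways in which this
can happen. A function $s:(0,\infty)\to[0,1]$ is the mass of the singular
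part of $\mu_t$, for some L\'evy process, if and only if $s(t)^{1/t}$ is
nonincreasing. More generally, we characterize the masses of the parts of
$\mu_t$ of Hausdorff dimension at most $\alpha$, jointly in $\alpha$ and $t$.
The same characterization holds for the convolution powers of an arbitrary
probability measure.

We also solve the problem for two other notions of dimension. The packing
dimensions of $\mu_t$ are exactly the nondecreasing functions $\varphi$ with
values in $[0,d]$ such that $\varphi(t)/t$ is nonincreasing. If all $\mu_t$
are required to be exact dimensional, one gets exactly the concave ones.
\end{abstract}

\section{Introduction}

This paper is concerned with the way in which the singularity of a L\'evy
process $X_t$ in $\Rd$ depends on time. The distribution $\mu_t$ of $X_t$ has
atoms either for all $t>0$ or for none, and the first case occurs precisely
for compound Poisson processes with drift \cite[Theorem 27.4]{Sato}. Absolute
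continuity is more delicate. Hartman and Wintner \cite{HW} found infinitely
divisible distributions which are continuous and singular. By the work of
Tucker \cite{Tucker} and Rubin \cite{Rubin}, $\mu_t$ can be singular before a
critical time and absolutely continuous after it. Rubin also described
processes for which the least Hausdorff dimension of a set carrying $\mu_t$
is a prescribed nondecreasing function of $t$, and dimensions of supports
were studied further by Stratton \cite{Stratton}. Accounts of the subject are
given by Sato \cite[Section 27]{Sato} and Watanabe \cite{Watanabe}.

These examples lead to the problem of finding all possible evolutions. In
general $\mu_t$ is not of pure type. It has an absolutely continuous part and
singular parts of various dimensions (see \cite{RT}), and mass moves between
these parts as time passes. For $0\leq\alpha\leq d$ let $\I_\alpha$ be the
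family of Borel subsets of $\Rd$ of Lebesgue measure zero and Hausdorff
dimension at most $\alpha$. For a probability measure $\mu$ put
\[
 M_\alpha(\mu)=\sup\{\mu(A):A\in\I_\alpha\}.
\]
In particular $M_d(\mu)$ is the mass of the singular part of $\mu$, atoms
included. It is easy to see that
$M_\alpha(\mu_{t+u})\leq M_\alpha(\mu_t)M_\alpha(\mu_u)$. Our first theorem
gives a stronger restriction and shows that it is the only one.

\begin{thr}\label{main1}
Let $F:[0,d]\times(0,\infty)\to[0,1]$. There is a L\'evy process in $\Rd$
such that
\[
 M_\alpha(\mu_t)=F(\alpha,t),\qquad 0\leq\alpha\leq d,\quad t>0,
\]
if and only if the following two conditions hold.
\begin{description}
\item[F1] For every $t$, the function $\alpha\mapsto F(\alpha,t)$ is
nondecreasing and right-continuous.
\item[F2] For every $\alpha$, the function $t\mapsto F(\alpha,t)^{1/t}$ is
nonincreasing.
\end{description}
The process can be chosen so that its coordinates are driftless subordinators
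and all $\mu_t$, $t>0$, are atomless.
\end{thr}

No continuity in $t$ is assumed, and the equality holds at every $t$,
including the points of discontinuity. As a consequence we obtain a complete
description of the Lebesgue decomposition, both in discrete and in continuous
time.

\begin{cor}\label{lebesgue}
{\rm(a)} A function $F:[0,d]\times\N\to[0,1]$ equals $M_\alpha(\mu^{*n})$ for
some probability measure $\mu$ on $\Rd$ if and only if it satisfies
{\bf F1} and {\bf F2} with $t$ restricted to $\N=\{1,2,\dots\}$. In
particular, numbers $s_n\in[0,1]$ are the masses of the singular parts of the
convolution powers of a probability measure if and only if $s_n^{1/n}$ is
nonincreasing.

{\rm(b)} Functions $p,s:(0,\infty)\to[0,1]$ are the masses of the atomic part
and of the whole singular part of $\mu_t$, for some L\'evy process in $\Rd$,
if and only if either $p\equiv0$ and $s(t)^{1/t}$ is nonincreasing, or
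\[
 p(t)=e^{-ct},\qquad
 s(t)=e^{-ct}\Big(1+\sum_{n=1}^\infty\frac{(ct)^n}{n!}\,s_n\Big),
\]
where $c\geq0$, $s_n\in[0,1]$, and $s_n^{1/n}$ is nonincreasing.
\end{cor}

For example, if half of the mass of $\mu^{*2}$ is singular, then the singular
mass of $\mu^{*3}$ is at most $2^{-3/2}$, and this value is attained. Hence
the submultiplicative sequence $2^{-\lfloor n/2\rfloor}$ does not occur.

When $F$ takes only the values $0$ and $1$, condition {\bf F2} is mere
monotonicity in $t$. Thus Theorem \ref{main1} contains the critical time
examples and the fact that the Hausdorff dimension can be any nondecreasing
function. The second theorem shows that other dimensions are more rigid. We
write $\Dim\mu$ for the infimum of the packing dimensions of Borel sets of
full $\mu$-measure. Exact dimensionality is recalled in Section 2.

\begin{thr}\label{main2}
Let $\varphi:(0,\infty)\to[0,d]$.

{\rm(a)} There is a L\'evy process in $\Rd$ with $\Dim\mu_t=\varphi(t)$ for
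all $t>0$ if and only if $\varphi(t)$ is nondecreasing and $\varphi(t)/t$ is
nonincreasing.

{\rm(b)} There is a L\'evy process in $\Rd$ such that $\mu_t$ is exact
dimensional with dimension $\varphi(t)$ for all $t>0$ if and only if
$\varphi$ is concave.
\end{thr}

The necessity of the conditions comes from the fact that the increments of
the process can be permuted. For {\bf F2} we combine this with Finner's
inequality \cite{Finner}. The condition itself is known in reliability theory
as increasing failure rate average, and it was established for monotone
systems of exponential components by Birnbaum, Esary and Marshall \cite{BEM}.
For Theorem \ref{main2} we use the entropy inequality of Kaimanovich and
Vershik \cite{KV}, in a form which allows conditioning on a rare event.

The examples are sums of independent compound Poisson processes acting on
blocks of binary digits. The use of widely separated scales for such purposes
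is classical (see \cite{Rubin, Tucker, Sato}, and \cite{SS} for dimensions of
iterated sumsets). To prescribe masses strictly between $0$ and $1$ we add a
nested family of finite perturbations of the L\'evy measure. A single jump of
such a perturbation removes a given type of singularity, so the mass of that
type is the probability that no such jump has occurred.

To the best of our knowledge the characterizations above are new. We were not
able to consult the full text of \cite{Stratton}, and special cases of the
constructions may appear there. We do not consider the different problem of
computing $M_\alpha(\mu_t)$ from a given L\'evy measure.

Section 2 contains the notation and four lemmas. Section 3 begins with an
inequality valid for every translation invariant notion of a small set, and
then gives the proofs of the results stated above.

\section{Preliminaries}

We use the maximum norm on $\Rd$. The symbol $\log$ denotes the logarithm to
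base $2$, which is also used for the Shannon entropy $H$, and $\ln$ is the
natural logarithm. The value of a constant $C$ may differ between formulas.
Given random vectors $\xi_1,\dots,\xi_n$, we write $S_I=\sum_{i\in I}\xi_i$
and $S_k=\xi_1+\dots+\xi_k$.

Let $Q_q(x)$ be the half-open dyadic cube of side $2^{-q}$ containing $x$.
For a finite measure $\mu$ put
\[
 \ell_q(\mu,x)=-\frac1q\log\mu(Q_q(x)).
\]
We call $\mu$ \emph{exact dimensional} with dimension $\delta$ if
$\ell_q(\mu,x)\to\delta$ for $\mu$-a.e.\ $x$. As is well known, balls may be
used in place of dyadic cubes. The packing dimension of a set is the infimum
of those $\gamma$ for which the set can be covered by countably many compact
sets of upper box dimension less than $\gamma$. We need the standard formula
\begin{equation}\label{Dimformula}
 \Dim\mu=\operatorname*{ess\,sup}_{x}\,\limsup_{q\to\infty}\ell_q(\mu,x),
\end{equation}
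where the essential supremum is taken with respect to $\mu$ (see
\cite[Chapter 10]{Falconer} and \cite{Heurteaux}).

A nonempty family $\I$ of Borel subsets of $\Rd$ is an \emph{invariant ideal}
if it is closed under translations, countable unions, and passing to Borel
subsets. The families $\I_\alpha$ are invariant ideals, and so is the family
of Borel sets of packing dimension at most $\gamma$. We put
$M_\I(\mu)=\sup_{A\in\I}\mu(A)$. By taking a countable union we see that the
supremum is attained. A set $A\in\I$ attaining it is called \emph{maximal}
for $\mu$. For such a set,
\begin{equation}\label{maximal}
 \mu(A'\setminus A)=0,\qquad A'\in\I .
\end{equation}

The first lemma says that a sum can fall into a small set only if each of its
independent summands does.

\begin{lem}\label{summand}
Let $\I$ be an invariant ideal, let $U$ and $V$ be independent random
vectors, and let $A$ be maximal for the distribution of $U$. Then
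\[
 P(U+V\in A',\ U\notin A)=0,\qquad A'\in\I.
\]
In particular $M_\I(\mu*\mu')\leq M_\I(\mu)M_\I(\mu')$ for all probability
measures $\mu,\mu'$.
\end{lem}

\begin{proof}
For every $v$ we have $A'-v\in\I$, so $P(U\in(A'-v)\setminus A)=0$ by
\eqref{maximal}. Integrating with respect to the distribution of $V$ gives
the first assertion. The second follows by applying the first to both
summands.
\end{proof}

The next lemma is a special case of \cite[Theorem 2.1]{Finner}.

\begin{lem}[Finner]\label{finner}
Let $\xi_1,\dots,\xi_n$ be independent. Let $I_1,\dots,I_N$ be subsets of
$\{1,\dots,n\}$ such that each index belongs to exactly $m$ of them. If
$E_j\in\sigma(\xi_i:i\in I_j)$ for $1\leq j\leq N$, then
\[
 P(E_1\cap\dots\cap E_N)\leq\prod_{j=1}^N P(E_j)^{1/m}.
\]
\end{lem}

The entropy of a discrete random walk is concave in the number of steps
\cite{KV}. We need to know how much of this concavity survives conditioning.

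\begin{lem}\label{entropy}
Let $\xi_1,\dots,\xi_n$ be independent and identically distributed in $\Rd$.
Let $E$ be an event of positive probability, given by a Borel condition on
$(\xi_1,\dots,\xi_n)$ which is invariant under permutations. Fix $q\in\N$,
and let $h(k)$ be the entropy of the random cube $Q_q(S_k)$ under
$P(\,\cdot\mid E)$, with $h(0)=0$. If $h(1)<\infty$, then
\[
 h(k+1)-2h(k)+h(k-1)\leq\log\frac1{P(E)}+4d\log n,\qquad 1\leq k<n.
\]
\end{lem}

\begin{proof}
All entropies are computed under $P(\,\cdot\mid E)$. Let
$Y_i=\lfloor2^q\xi_i\rfloor$, coordinatewise. Under the conditional
probability these vectors are exchangeable and have finite entropy. The
difference $\lfloor2^qS_k\rfloor-(Y_1+\dots+Y_k)$ takes at most $n^d$ values.
Therefore
\begin{equation}\label{rounding}
 |h(k)-H(Y_1+\dots+Y_k)|\leq d\log n.
\end{equation}

Put $U=Y_1$, $V=Y_2+\dots+Y_k$ and $W=Y_{k+1}$, where $V=0$ if $k=1$. Each of
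the pairs $(U+V,W)$ and $(U,V+W)$ determines $U+V+W$, and together they
determine $(U,V,W)$. By submodularity and subadditivity of entropy,
\begin{equation}\label{submod}
 H(U,V,W)+H(U+V+W)\leq H(U+V)+H(W)+H(U)+H(V+W).
\end{equation}
Under $P$ the vectors $U,V,W$ are independent, with mass functions
$p_1,p_2,p_3$, say. Their joint mass function given $E$ is thus at most
$p_1p_2p_3/P(E)$. Using this and then Gibbs' inequality for each marginal, we
get
\begin{align*}
 H(U,V,W)+\log\frac1{P(E)}
 &\geq\mathbb{E}\big[-\log\big(p_1(U)p_2(V)p_3(W)\big)\,\big|\,E\big]\\
 &\geq H(U)+H(V)+H(W).
\end{align*}
Substituting in \eqref{submod} gives
\[
 H(U+V+W)+H(V)\leq H(U+V)+H(V+W)+\log\frac1{P(E)}.
\]
The lemma follows from exchangeability and \eqref{rounding}.
\end{proof}

The last lemma is the usual random construction of a set with small Fourier
coefficients.

\begin{lem}\label{randomset}
For all $w,k\in\N$ there is a random variable $\zeta$, taking at most $2^k$
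values, all in $\{0,\dots,2^w-1\}$, such that
\[
 \big|\mathbb{E}\,e^{2\pi i v\zeta/2^w}\big|^2\leq12\,w\,2^{-k},
 \qquad v=1,\dots,2^w-1.
\]
\end{lem}

\begin{proof}
Choose $2^k$ independent uniform points of $\{0,\dots,2^w-1\}$, and let
$\zeta$ have their empirical distribution. By Hoeffding's inequality, the
square of the real part of a given coefficient exceeds $6w2^{-k}$ with
probability at most $2e^{-3w}$. The same holds for the imaginary part. Since
$4\cdot2^we^{-3w}<1$, some choice of the points works for all $v$.
\end{proof}

\section{Evolution of the distributions}

We begin with the general inequality behind condition {\bf F2}.

\begin{thr}\label{general}
Let $\I$ be an invariant ideal. For every probability measure $\mu$ on $\Rd$
the sequence $M_\I(\mu^{*n})^{1/n}$ is nonincreasing. For every L\'evy
process the function $M_\I(\mu_t)^{1/t}$ is nonincreasing on $(0,\infty)$.
\end{thr}

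\begin{proof}
Let $1\leq m<n$, and let $\xi_1,\dots,\xi_n$ be independent with distribution
$\mu$. Let $A_m$ and $A_n$ be maximal for $\mu^{*m}$ and $\mu^{*n}$. For
$1\leq j\leq n$ put $I_j=\{j,\dots,j+m-1\}$, with indices taken modulo $n$.
Each index lies in exactly $m$ of these sets. By Lemma \ref{summand},
\[
 \{S_n\in A_n\}\subset\bigcap_{j=1}^n\{S_{I_j}\in A_m\}
\]
up to a null event. Lemma \ref{finner} now gives
$M_\I(\mu^{*n})\leq M_\I(\mu^{*m})^{n/m}$.

For a L\'evy process, let $0<u<t$, and take $t'\in(u,t)$ with $t'/u=n/m$
rational. By Lemma \ref{summand} and the first part applied to $\mu_{u/m}$,
\[
 M_\I(\mu_t)\leq M_\I(\mu_{t'})\leq M_\I(\mu_u)^{t'/u}.
\]
It remains to let $t'\uparrow t$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

The necessity of {\bf F2} follows from Theorem \ref{general}, and the
monotonicity in {\bf F1} is clear. To check right-continuity, let
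$\alpha_j\downarrow\alpha$, and let $A_j\in\I_{\alpha_j}$ be maximal for
$\mu_t$. By \eqref{maximal} we have $\mu_t(A_{j+1}\setminus A_j)=0$. Hence
the set $\bigcap_jA_j$, which belongs to $\I_\alpha$, has measure
$\lim_jM_{\alpha_j}(\mu_t)$. This proves {\bf F1}.

For the rest of this subsection $F$ is a function satisfying {\bf F1} and
{\bf F2}. We write
\[
 F(\alpha,t)=e^{-t\,a(\alpha,t)},\qquad a(\alpha,t)\in[0,\infty].
\]
Then $a$ is nonincreasing and right-continuous in $\alpha$, and nondecreasing
in $t$. The first step is to encode $a$ in a sequence of jump rates. The
letter $\beta$ always denotes a rational number in $(0,d]$, and $r$ a
positive rational number.

\begin{lem}\label{rates}
There is a sequence of triples $(\beta_k,r_k,\lambda_k)$, $k\in\N$, with
$0\leq\lambda_k<\infty$, such that for all $\beta$, $r$ and $t>0$,
\begin{align}
 a(\beta,t)<r\quad&\Longrightarrow\quad
 \sum_{k:\ \beta_k=\beta,\ r_k=r}e^{-\lambda_kt}=\infty,\label{diverge}\\
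 a(\beta,t)>r\quad&\Longrightarrow\quad
 \sum_{k:\ \beta_k\leq\beta,\ r_k\leq r}e^{-\lambda_kt}<\infty.
 \label{converge}
\end{align}
\end{lem}

\begin{proof}
Number the pairs $(\beta,r)$ by $p=1,2,\dots$, and for the $p$-th pair let
$J_p=\{t>0:a(\beta,t)<r\}$. This set is $\emptyset$, $(0,u)$, $(0,u]$ or
$(0,\infty)$, where $0<u<\infty$. In these four cases define $\lambda_{p,i}$,
for $i\geq3$, to be respectively
\[
 i,\qquad \frac{\ln(i\ln^2i)}u,\qquad \frac{\ln i}u,\qquad 0 .
\]
Then $\sum_ie^{-\lambda_{p,i}t}$ diverges if and only if $t\in J_p$. This
remains true after deleting finitely many terms.

Let $\{t_1,t_2,\dots\}$ be a dense subset of $(0,\infty)$ which contains all
discontinuity points of the countably many monotone functions
$a(\beta,\cdot):(0,\infty)\to[0,\infty]$. For each $p$ delete finitely many
terms of the $p$-th sequence so that
\[
 \sum_ie^{-\lambda_{p,i}t_j}\leq2^{-p}
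 \qquad\text{whenever }j\leq p\text{ and }t_j\notin J_p .
\]
Then for every $j$,
\begin{equation}\label{total}
 \sum_{p:\ t_j\notin J_p}\ \sum_ie^{-\lambda_{p,i}t_j}<\infty .
\end{equation}
Arrange the remaining indices $(p,i)$ in one sequence. If the $k$-th of them
is $(p,i)$, let $(\beta_k,r_k)$ be the $p$-th pair and
$\lambda_k=\lambda_{p,i}$. Then \eqref{diverge} holds.

Suppose that $a(\beta,t)>r$. There is $t_j\leq t$ with $a(\beta,t_j)>r$.
Indeed, either $t$ is one of the points $t_j$, or $a(\beta,\cdot)$ is
continuous at $t$. If $\beta_k\leq\beta$ and $r_k\leq r$, then
$a(\beta_k,t_j)\geq a(\beta,t_j)>r_k$. So the term $e^{-\lambda_kt_j}$ occurs
in \eqref{total}, and \eqref{converge} follows.
\end{proof}

Next we divide the binary places into blocks. Put $m_0=0$, and choose
integers $n_k$, $m_k$ successively so that
\begin{equation}\label{blocks}
\begin{gathered}
 n_k\geq k\,m_{k-1}+k^2,\qquad
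 (\lambda_k+r_k)2^{-n_k}\leq2^{-m_{k-1}},\\
 m_k=\lceil d\,n_k/\beta_k\rceil+2k .
\end{gathered}
\end{equation}
The sets
\[
 G_k=\N\cap(m_{k-1},n_k],\qquad B_k=\N\cap(n_k,m_k]
\]
form a partition of $\N$. For $z>0$ let $B(z)$ be the union of those $B_k$
for which $r_k>z$. For $B\subset\N$ let $\kappa_B$ be the distribution of
$\sum_{j\in B}2^{-j}\varepsilon_j$, where the digits $\varepsilon_j$ are
independent and uniform on $\{0,1\}^d$. Our process has no Gaussian part and
no drift, and its L\'evy measure is the restriction to $\Rd\setminus\{0\}$ of
\begin{equation}\label{levy}
 \nu=\sum_kk\,\kappa_{G_k}+\sum_k\lambda_k\,\kappa_{B_k}
 +\int_0^\infty\kappa_{B(z)}\,dz .
\end{equation}

We realize it by three independent Poisson systems of points in time. Points
of the first kind carry the set $G_k$ and arrive at rate $k$. Points of the
second kind carry the set $B_k$ and arrive at rate $\lambda_k$. Points of the
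third kind have a mark $z>0$, arrive with intensity $dt\,dz$, and carry the
set $B(z)$. A point carrying a set $B$ produces the jump
$\sum_{j\in B}2^{-j}\varepsilon_j$, with new independent digits. Let $X_t$ be
the sum of the jumps up to time $t$.

Fix $t>0$. Points whose set contains a given place $j$ arrive at rate $k$ if
$j\in G_k$, and at rate $\lambda_k+r_k$ if $j\in B_k$. For $k\geq0$ let $T_k$
be the contribution to $X_t$ of all the places $j>m_k$. By \eqref{blocks},
\[
 \mathbb{E}|T_k|
 \leq t\sum_{i>k}\big(i\,2^{-m_{i-1}}+(\lambda_i+r_i)2^{-n_i}\big)
 \leq t\sum_{i>k}(i+1)2^{-m_{i-1}}\leq t(2k+6)2^{-m_k}.
\]
The case $k=0$ shows that $X$ is a well defined L\'evy process, whose
coordinates are driftless subordinators. Its L\'evy measure is infinite, so
$\mu_t$ is atomless by \cite[Theorem 27.4]{Sato}. Markov's inequality and the
Borel--Cantelli lemma give, almost surely,
\begin{equation}\label{tail}
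 |T_k|\leq2^{k-m_k}\qquad\text{for all large }k.
\end{equation}

Let $Z$ be the smallest mark of a point of the third kind up to time $t$. The
points with marks at most $z$ arrive at the finite rate $z$, so
\begin{equation}\label{Zlaw}
 P(Z>z)=P(Z\geq z)=e^{-tz},\qquad 0\leq z\leq\infty .
\end{equation}
Let $R\subset\N$ be the union of the sets carried by all points up to time
$t$. Each block is either contained in $R$ or disjoint from it. In the latter
case we say that the block is \emph{missed}. Since $\sum_ke^{-kt}<\infty$,
almost surely only finitely many $G_k$ are missed. The block $B_k$ is missed
if and only if $r_k\leq Z$ and no point of the second kind carrying $B_k$ has
arrived. The last events are independent for different $k$ and have
probabilities $e^{-\lambda_kt}$. Lemma \ref{rates} and the two
Borel--Cantelli lemmas show that almost surely, for every $\beta$,
\begin{align}
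 Z>a(\beta,t)\ &\Longrightarrow\
 \text{infinitely many $B_k$ with $\beta_k=\beta$ are missed,}\label{many}\\
 Z<a(\beta,t)\ &\Longrightarrow\
 \text{finitely many $B_k$ with $\beta_k\leq\beta$ are missed.}\label{few}
\end{align}
In both cases one uses a rational $r$ strictly between $Z$ and $a(\beta,t)$.
There are only countably many pairs $(\beta,r)$, so one exceptional null
event serves for all of them.

The two lemmas below complete the proof of the theorem.

\begin{lem}\label{lower}
For every $\alpha\in[0,d]$ we have $M_\alpha(\mu_t)\geq F(\alpha,t)$.
\end{lem}

\begin{proof}
Let $L_k$ be the set of points within distance $2^{k-m_k}$ of the lattice
$2^{-n_k}\mathbb{Z}^d$. Let $N_\beta$ be the set of points which belong to
$L_k$ for infinitely many $k$ with $\beta_k=\beta$. For such $k$, the part of
$L_k$ in a fixed bounded set is covered by $C2^{dn_k}$ cubes of side at most
$2\cdot2^{-k-dn_k/\beta}$. The sum of the $\beta$-th powers of their
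diameters is at most $C2^{-\beta k}$, which is summable. Hence $N_\beta$ has
$\beta$-dimensional Hausdorff measure zero. It follows that
\[
 A=\bigcap_{\beta\geq\alpha}N_\beta\in\I_\alpha .
\]
Here $A$ is Lebesgue null because the value $\beta=d$ is included.

If $B_k$ is missed, then $X_t-T_k\in2^{-n_k}\mathbb{Z}^d$. By \eqref{tail},
for large $k$ this implies $X_t\in L_k$. On the event $\{Z>a(\alpha,t)\}$ we
have $Z>a(\beta,t)$ for all $\beta\geq\alpha$, so $X_t\in A$ almost surely on
this event by \eqref{many}. By \eqref{Zlaw} its probability is $F(\alpha,t)$.
\end{proof}

\begin{lem}\label{upper}
For every $\alpha\in[0,d]$ we have $M_\alpha(\mu_t)\leq F(\alpha,t)$.
\end{lem}

\begin{proof}
Condition on the three Poisson systems, but not on the digits. For every
$j\in R$ select the digit at the place $j$ produced by the earliest point
whose set contains $j$. In this way we write $X_t=U+V$, where $U$ has
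conditional distribution $\kappa_R$ and is conditionally independent of $V$.
We claim that almost surely on $\{Z<a(\alpha,t)\}$,
\begin{equation}\label{vanish}
 \kappa_R(A)=0\qquad\text{for all }A\in\I_\alpha .
\end{equation}
Since $\I_\alpha$ is translation invariant, the claim implies that for
$A\in\I_\alpha$,
\[
 P(X_t\in A)\leq P(Z\geq a(\alpha,t))=F(\alpha,t).
\]

Suppose first that $\alpha=d$. By \eqref{few} with $\beta=d$, only finitely
many blocks are missed. Then $\N\setminus R$ is finite and $\kappa_R$ is
absolutely continuous, which gives \eqref{vanish}.

Now let $\alpha<d$. By right-continuity there is $\beta>\alpha$ with
$Z<a(\beta,t)$. By \eqref{few}, for all large $k$ the block $G_k$ is
contained in $R$, and $B_k$ can be missed only if $\beta_k>\beta$. Let $k$ be
large and $n_k<q\leq n_{k+1}$. The places in $[1,q]\setminus R$ lie in
$[1,m_{k-1}]\cup B_k$, and $m_{k-1}/q\leq1/k$. If $B_k$ is missed, then
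\[
 \frac{\#(B_k\cap[1,q])}q\leq1-\frac{n_k}{m_k}
 \leq1-\frac{n_k}{dn_k/\beta+2k+1}=1-\frac\beta d+o(1),
\]
because $n_k\geq k^2$. Thus $\liminf_q\#(R\cap[1,q])/q\geq\beta/d$. The
measure $\kappa_R$ gives mass at most $C2^{-d\,\#(R\cap[1,q])}$ to any cube
of side $2^{-q}$. Fix $\gamma\in(\alpha,\beta)$. Then every set of diameter
$\delta$ has $\kappa_R$-measure at most $C\delta^\gamma$, with $C$ depending
on $R$. So $\kappa_R$ vanishes on sets of $\gamma$-dimensional Hausdorff
measure zero, and \eqref{vanish} follows.
\end{proof}

\begin{rem}
One can obtain a symmetric process instead, by multiplying each jump by an
independent random sign. Lemma \ref{lower} is unaffected. In Lemma
\ref{upper} one also conditions on the signs, and then the distribution of
$U$ is a translate of $\kappa_R$.
\end{rem}

\subsection{Proof of Corollary \ref{lebesgue}}

In (a), necessity follows from Theorem \ref{general} and the argument for
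{\bf F1} given above. Conversely, extend $F$ to all $t>0$ by
\[
 F(\alpha,t)=F(\alpha,\lceil t\rceil)^{t/\lceil t\rceil}.
\]
The extension satisfies {\bf F1} and {\bf F2}, so we may take $\mu=\mu_1$
from Theorem \ref{main1}. Note that this measure is atomless. For the
statement about singular masses take $F(\alpha,n)=s_n$ for all $\alpha$.

In (b), the atomless case is Theorem \ref{main1}, with $F(\alpha,t)=s(t)$ for
the converse. If some $\mu_t$ has an atom, then the process has no Gaussian
part and its L\'evy measure is finite \cite[Theorem 27.4]{Sato}. Write this
measure as the sum of a discrete measure and $c\rho$, where $c\geq0$ and
$\rho$ is an atomless probability measure. Convolution with a discrete
probability measure changes neither the atomic nor the singular mass. Hence
these masses are the same for $\mu_t$ as for
\[
 e^{-ct}\sum_{n=0}^\infty\frac{(ct)^n}{n!}\rho^{*n}.
\]
This gives the stated formulas with $s_n=M_d(\rho^{*n})$. By (a), the
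sequences arising from atomless $\rho$ are exactly those for which
$s_n^{1/n}$ is nonincreasing. \qed

\subsection{Proof of Theorem \ref{main2}}

The necessity of both conditions will follow from a statement about
convolution powers.

\begin{prop}\label{powers}
Let $\mu$ be a probability measure on $\Rd$.

{\rm(a)} If $1\leq m<n$, then $\Dim\mu^{*n}\leq\frac nm\Dim\mu^{*m}$.

{\rm(b)} If each $\mu^{*k}$ is exact dimensional, with dimension $\delta_k$,
then the sequence $(\delta_k)$ is concave.
\end{prop}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be independent with distribution $\mu$.

(a) Let $\gamma>\Dim\mu^{*m}$ and $b>\gamma n/m$. There are compact sets
$K_1\subset K_2\subset\dots$, each of upper box dimension less than $\gamma$,
whose union carries $\mu^{*m}$. Let $\Omega_j$ be the event that
$|\xi_i|\leq j$ for all $i$ and $S_I\in K_j$ for all $m$-element sets $I$.
Then $P(\Omega_j)\uparrow1$. Fix $j$ and put
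$\eta(A)=P(\Omega_j,\,S_n\in A)$. It is enough to show that $\eta$ is carried
by a set of packing dimension at most $b$.

Let $D_q$ be the union of the dyadic cubes of side $2^{-q}$ whose
$\eta$-measure is at most $2^{-bq}$. We claim that
\begin{equation}\label{light}
 \eta(D_q)\leq q^{-2}\qquad\text{for all large }q .
\end{equation}
Suppose that $\eta(D_q)>q^{-2}$. We apply Lemma \ref{entropy} to the
permutation invariant event $E=\Omega_j\cap\{S_n\in D_q\}$, on which $\xi_1$
is bounded. With $\omega=2\log q+4d\log n$, the sequence $h(k)-\omega k^2/2$,
$0\leq k\leq n$, is concave and vanishes at $0$. Hence
\[
 h(n)\leq\frac nm\,h(m)+\frac{\omega n^2}2 .
\]
Given $E$, each value of $Q_q(S_n)$ has probability at most $q^22^{-bq}$, so
$h(n)\geq bq-2\log q$. Also $S_m\in K_j$ on $E$, so $h(m)\leq\gamma q$ if $q$
is large. Since $b>\gamma n/m$, these three inequalities cannot hold together
for large $q$. This proves \eqref{light}.

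By the Borel--Cantelli lemma, $\eta$ is carried by the union over $l$ of the
sets $\bigcap_{q\geq l}D_q^c$. For each $q\geq l$ such a set is covered by at
most $2^{bq}$ dyadic cubes of side $2^{-q}$. So its upper box dimension is at
most $b$, as required.

(b) Fix $n$ and $\epsilon>0$, and let $E$ be the event that
\[
 |\ell_q(\mu^{*\#I},S_I)-\delta_{\#I}|\leq\epsilon
 \qquad\text{for all nonempty }I\subset\{1,\dots,n\}.
\]
It is permutation invariant, and $P(E)\geq1/2$ for large $q$. Given $E$, the
cube $Q_q(S_k)$ takes at most $2^{(\delta_k+\epsilon)q}$ values, each with
probability at most $2^{1-(\delta_k-\epsilon)q}$. Thus
$|h(k)-\delta_kq|\leq\epsilon q+1$. We divide the inequality of Lemma
\ref{entropy} by $q$, let $q\to\infty$, and then let $\epsilon\to0$.
\end{proof}

Consider a L\'evy process and put $\varphi(t)=\Dim\mu_t$. This function is
nondecreasing, by Lemma \ref{summand} applied to the Borel sets of packing
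dimension at most $\gamma$. If $u<t<t'$ and $t'/u$ is rational, then
Proposition \ref{powers}(a) gives
$\varphi(t)\leq\varphi(t')\leq(t'/u)\varphi(u)$. Letting $t'\downarrow t$, we
see that $\varphi(t)/t$ is nonincreasing.

If all $\mu_t$ are exact dimensional, then their dimension is $\varphi(t)$ by
\eqref{Dimformula}. By Proposition \ref{powers}(b), the sequence
$\varphi(k/N)$, $k\in\N$, is concave for every $N$. So on the positive
rationals $\varphi$ agrees with a continuous concave function. Being
monotone, it agrees with that function on $(0,\infty)$. This proves necessity
in both parts of Theorem \ref{main2}.

We turn to the construction. For a sequence $(u_k)$ in $[0,\infty]$ put
\[
 \theta_k(t)=\min\{t/u_k,1\},\qquad q_k=\sum_{j=1}^kj^3,\qquad
 \Theta_k(t)=\frac1{q_k}\sum_{j=1}^kj^3\theta_j(t),
\]
where $t/0=\infty$, $t/\infty=0$ and $q_0=0$.

\begin{prop}\label{construction}
For every sequence $(u_k)$ in $[0,\infty]$ there is a driftless subordinator
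such that for every $t>0$,
\[
 \ell_{q_k}(\mu_t,x)-\Theta_k(t)\to0\qquad\text{for $\mu_t$-a.e.\ }x .
\]
\end{prop}

\begin{proof}
Replacing $u_k$ by the nearest point of $[1/k,k]$ changes $\theta_k(t)$ by
$o(1)$ for each $t$. So we may assume that $1/k\leq u_k\leq k$. Put
$c_k=k^2/u_k$, so that $k\leq c_k\leq k^3$. Let $\zeta_k$ be given by Lemma
\ref{randomset} with $w=k^3$. Take independent compound Poisson processes
$W_k(t)$, where $W_k$ has rate $c_k$ and steps distributed as $\zeta_k$, and
define
\[
 X_t=\sum_{k=1}^\infty2^{-q_k}W_k(t).
\]
This is a subordinator, since
$\mathbb{E}X_1\leq\sum_kk^32^{-q_{k-1}}<\infty$.

Fix $t$ and omit it from the notation. Let $N_k$ be the number of steps of
$W_k$ up to time $t$. The eighth central moment of $N_k$ is at most $Cc_k^4$,
so $P(|N_k-c_kt|>c_k^{2/3})\leq Ck^{-4/3}$. Hence the events
\[
 \Omega_l=\{|N_k-c_kt|\leq l\,c_k^{2/3}\text{ for all }k\}
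\]
increase to an event of probability one. Fix $l$ and put
$\eta(A)=P(\Omega_l,\,X\in A)$. Constants and $o(1)$ terms below may depend
on $t$ and $l$, but they are uniform on $\Omega_l$. On this event
\begin{equation}\label{counts}
 kN_k=k^3\,\frac t{u_k}\,(1+o(1)),\qquad N_k\leq Ck^3 .
\end{equation}
Since $W_j\leq N_j2^{j^3}$, the integer $Y_k=\sum_{j\leq k}2^{q_k-q_j}W_j$
satisfies on $\Omega_l$
\begin{equation}\label{approx}
 0\leq2^{q_k}X-Y_k\leq Ck^3 .
\end{equation}

Let $\overline N_j=\lfloor c_jt+l\,c_j^{2/3}\rfloor$. On $\Omega_l$ the
variable $W_j$ takes at most
\[
 (\overline N_j+1)\min\{2^{j\overline N_j},2^{j^3}\}=2^{j^3(\theta_j+o(1))}
\]
values. Together with \eqref{approx} this gives
\begin{equation}\label{support}
 \#\{Q:\eta(Q)>0\}\leq2^{q_k(\Theta_k+o(1))},
\end{equation}
where $Q$ runs over the dyadic intervals of length $2^{-q_k}$.

Next, condition on a sequence $(N_j)$ allowed by $\Omega_l$, and denote by
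primes a conditionally independent copy of the variables. By Fourier
inversion modulo $2^{j^3}$, Lemma \ref{randomset} and \eqref{counts}, the
conditional probability that $W_j-W_j'$ lies in a given residue class modulo
$2^{j^3}$ is at most
\[
 2^{-j^3}+(12j^32^{-j})^{N_j}\leq2^{-j^3(\theta_j-o(1))}.
\]
Let $y$ be an integer. Given the differences $W_i-W_i'$ for $j<i\leq k$, the
equation $Y_k-Y_k'=y$ allows at most one residue of $W_j-W_j'$ modulo
$2^{j^3}$. Using this for $j=k,k-1,\dots,1$, we find that the equation has
conditional probability at most $2^{-q_k(\Theta_k-o(1))}$. If $X$ and $X'$
lie in the same interval $Q$, then $|Y_k-Y_k'|\leq Ck^3$ by \eqref{approx}.
Summing over these values of $y$, and averaging over $(N_j)$ with Jensen's
inequality, we obtain
\begin{equation}\label{collision}
 \sum_Q\eta(Q)^2\leq2^{-q_k(\Theta_k-o(1))}.
\end{equation}

Let $\epsilon>0$. By \eqref{support}, the intervals with
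$\eta(Q)<2^{-q_k(\Theta_k+\epsilon)}$ have total $\eta$-measure at most
$2^{-q_k(\epsilon-o(1))}$. By \eqref{collision}, the same is true of the
intervals with $\eta(Q)>2^{-q_k(\Theta_k-\epsilon)}$. The Borel--Cantelli
lemma gives $\ell_{q_k}(\eta,x)-\Theta_k\to0$ for $\eta$-a.e.\ $x$.

Finally $\eta\leq\mu_t$. By martingale convergence, the ratio
$\eta(Q_q(x))/\mu_t(Q_q(x))$ tends to $(d\eta/d\mu_t)(x)>0$ for
$\eta$-a.e.\ $x$. So the assertion of the proposition holds $\eta$-a.e., and
we let $l\to\infty$.
\end{proof}

Take $d$ independent copies of this subordinator as the coordinates of a
L\'evy process in $\Rd$. The quantity $\ell_q$ is additive over the factors
of a product measure, $q\ell_q$ is nondecreasing in $q$, and
$q_{k+1}/q_k\to1$. So the distributions of this process satisfy, for
$\mu_t$-a.e.\ $x$,
\begin{equation}\label{limits}
\begin{aligned}
 \liminf_q\ell_q(\mu_t,x)&=d\,\liminf_k\Theta_k(t),\\
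 \limsup_q\ell_q(\mu_t,x)&=d\,\limsup_k\Theta_k(t).
\end{aligned}
\end{equation}
It remains to choose $(u_k)$ for a given $\varphi$. Put $\psi=\varphi/d$. We
shall use the following consequence of summation by parts:
\begin{equation}\label{abel}
 \sum_{j\leq k}e_j=o(k)\quad\Longrightarrow\quad
 \sum_{j\leq k}j^3e_j=o(q_k).
\end{equation}

Suppose that $\psi$ is concave. Since it has values in $[0,1]$, its right
derivative $\psi'$ is nonnegative and decreases to $0$. The measure
\[
 \rho(du)=\psi(0+)\,\delta_0(du)+u\,(-d\psi'(u))
 +(1-\psi(\infty))\,\delta_\infty(du)
\]
is a probability measure on $[0,\infty]$, and Fubini's theorem gives
\[
 \psi(t)=\int_{[0,\infty]}\min\{t/u,1\}\,\rho(du).
\]
Choose $(u_k)$ so that its empirical distributions converge weakly to $\rho$
on the compact space $[0,\infty]$. The integrand is continuous in $u$, so
$k^{-1}\sum_{j\leq k}\theta_j(t)\to\psi(t)$ for every $t$. By \eqref{abel}
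and \eqref{limits}, $\mu_t$ is exact dimensional with dimension $\varphi(t)$.
This completes the proof of part (b).

Finally, suppose that $\psi(t)$ is nondecreasing and $\psi(t)/t$ is
nonincreasing. For $v>0$ put $\psi_v(t)=\psi(v)\min\{t/v,1\}$. Then
$\psi_v\leq\psi$, and $\psi_v(t)\to\psi(t)$ as $v\downarrow t$. Let $(v_i)$
be a sequence of positive rationals in which each positive rational occurs
infinitely often. Put $u_1=\infty$, and for $i!<k\leq(i+1)!$ put
\[
 u_k=\begin{cases}
 v_i,&\text{if }\lfloor k\psi(v_i)\rfloor>\lfloor(k-1)\psi(v_i)\rfloor,\\
 \infty,&\text{otherwise.}
 \end{cases}
\]
For the same $k$ let $g_k(t)=\psi_{v_i}(t)$, and let $g_1=0$. Within each
range $i!<k\leq(i+1)!$ the partial sums of $\theta_k(t)-g_k(t)$ are bounded
by $1$ in absolute value. Hence $\sum_{j\leq k}(\theta_j(t)-g_j(t))=o(k)$,
and by \eqref{abel},
\[
 \Theta_k(t)=\frac1{q_k}\sum_{j\leq k}j^3g_j(t)+o(1).
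\]
The right side is at most $\psi(t)+o(1)$. For $k=(i+1)!$ it equals
$\psi_{v_i}(t)+o(1)$, because $q_{i!}/q_{(i+1)!}\to0$. Therefore
$\limsup_k\Theta_k(t)=\psi(t)$ for every $t$. By \eqref{limits} and
\eqref{Dimformula} we get $\Dim\mu_t=\varphi(t)$, which completes the proof
of part (a). \qed

\end{document}
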